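\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{co}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PX}{\mathbb{P}}
\newcommand{\QX}{\mathbb{Q}}

\title{A Short Proof of the Sampling Bounds for Continuous-Time AWGN Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document} \maketitle

\begin{abstract}
Han and Shamai bounded the mutual information that is lost when the output of a continuous-time additive white Gaussian noise (AWGN) channel is sampled with step $\delta$. They used one method for channels without feedback and another for channels with feedback. We derive both of their theorems from a single inequality: the loss is at most half the mean-square distance from the input to any step process that is computed causally from the message and the output samples. The inequality follows in a few lines from the chain rule and Girsanov's theorem. Under the same hypotheses, it also improves the rates from $O(\delta^{1/2})$ to $O(\delta)$ without feedback, and from $O(\delta^{1/2-\varepsilon})$ to $O(\delta^{1-\varepsilon})$ with feedback.
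\end{abstract}

\section{Introduction}

We study the continuous-time AWGN channel
\begin{equation} \label{ct}
Y(t) = \int_0^t X(s)\, ds + B(t), \quad 0 \leq t \leq T,
\end{equation}
in which the noise $\{B(t)\}$ is a standard Brownian motion and the input $\{X(s)\}$ encodes a {\em message} $M$ that is independent of the noise. In the {\em non-feedback case}, the input is
\begin{equation} \label{nf}
X(s) = g(s, M)
\end{equation}
for a deterministic measurable function $g$. In the {\em feedback case}, the sender also sees the past output $Y_0^s \triangleq \{Y(r): 0 \leq r \leq s\}$, so that
\begin{equation} \label{fb}
X(s) = g(s, M, Y_0^s),
\end{equation}
and (\ref{ct}) becomes a stochastic differential equation.

Given $n \geq 1$, put $\delta \triangleq T/n$, $t_i \triangleq i\delta$ and $\Delta \triangleq \{t_0, t_1, \dots, t_n\}$. A receiver that keeps only the samples $Y(\Delta) \triangleq (Y(t_0), \dots, Y(t_n))$ loses the amount of information
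\begin{equation} \label{loss}
I(M; Y_0^T) - I(M; Y(\Delta)).
\end{equation}
Liu and Han~\cite{LH} proved under regularity conditions that this loss vanishes as $n \to \infty$. Han and Shamai~\cite{HS} traced that fact back to Gelfand and Yaglom~\cite{GY} and made it quantitative.\footnote{Statement numbers for~\cite{HS} refer to the arXiv version.} Their Theorem~3.1 gives a loss of order $\delta^{1/2}$ for stationary inputs without feedback, by comparing the continuous-time and discrete-time I-MMSE formulas of~\cite{GSV}. Their Theorem~4.3 gives the order $\delta^{1/2-\varepsilon}$ for Lipschitz feedback. Its proof estimates the conditional and the unconditional likelihood ratios separately, before and after sampling, and the unconditional ones require exponential moment bounds.

This paper proves both theorems by one shorter argument. Sampling discards the {\em bridges} of $Y$, that is, its deviations from the linear interpolation of the samples. Subtracting a piecewise constant drift $U$ from $Y$ leaves these bridges unchanged. If $U$ is close to $X$, what remains is close to a Brownian motion, whose bridges are independent of its samples and of the message. This bounds the loss by $\frac12 \E \int_0^T (X-U)^2 ds$ (Lemma~\ref{sampling}). Each theorem is then a second-moment calculation (Theorems~\ref{nf-thm} and~\ref{fb-thm}). No estimation formula, likelihood ratio of the output, or exponential moment has to be computed.

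The ingredients have a history. In the theory of asymptotic equivalence of statistical experiments, it is a standard device to replace a drift by a step function, for which the samples are sufficient, and to measure the error by a change of measure. See Brown and Low~\cite{BL} for white noise, and Milstein and Nussbaum~\cite{MN}, Genon-Catalot and Lar\'edo~\cite{GL} and Mariucci~\cite{Ma} for diffusions. Lemma~\ref{sampling} is a version of this device for mutual information. Lemma~\ref{energy} is the classical entropy bound associated with F\"ollmer~\cite{Fo}, and our proof of it follows Lehec~\cite[Proposition~1]{Le}. The step process that we use in the feedback case already appears in~\cite{HS}, where its mean-square error is estimated as one part of the proof. Our contribution is to show that this error alone bounds the whole loss.

\section{Notation and Preliminaries} \label{prelim}

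We work on a probability space $(\Omega, \mathcal{F}, \PX)$ with a filtration $\{\mathcal{F}_t\}$ satisfying the usual conditions. The noise $B$ is an $\{\mathcal{F}_t\}$-Brownian motion, the message $M$ is $\mathcal{F}_0$-measurable with values in a standard Borel space, and $X$ is progressively measurable with integrable paths. For the inputs (\ref{nf}) and (\ref{fb}), one takes the augmented filtration generated by $M$ and $B$. Logarithms are natural.

We write $\mu_\xi$ for the law of a random variable $\xi$, and $D(\cdot \| \cdot)$ for relative entropy. The following textbook facts will be used (see, e.g.,~\cite{Pi, PW}).
\begin{itemize}
\item[(P1)] {\em Data processing.} $I(\xi; \eta)$ does not increase when $\xi$ or $\eta$ is replaced by a measurable function of itself. Likewise, $D(\mu \| \nu)$ does not increase when $\mu$ and $\nu$ are replaced by their images under the same measurable map.
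\item[(P2)] {\em Comparison with a product.} $I(\xi; \eta) \leq D(\mu_{\xi, \eta} \| \nu_1 \times \nu_2)$ for all probability measures $\nu_1, \nu_2$.
\item[(P3)] {\em Chain rule.} $I(\xi; \eta, \zeta) = I(\xi; \eta) + I(\xi; \zeta | \eta) \leq I(\xi; \eta) + I(\xi, \eta; \zeta)$.
\item[(P4)] {\em Semicontinuity.} If $\mu_k \to \mu$ in total variation, then $D(\mu \| \nu) \leq \liminf_k D(\mu_k \| \nu)$.
\end{itemize}

For paths $\varphi, \psi \in C[0, T]$, we set
$$
\|\varphi_0^t\| \triangleq \sup_{0 \leq r \leq t} |\varphi(r)|, \qquad \|\varphi_0^s - \psi_0^t\| \triangleq \sup_{r \geq 0} |\varphi(r \wedge s) - \psi(r \wedge t)|.
$$
Let $\bar{\varphi}$ be the piecewise linear interpolation of the samples $\varphi(\Delta)$, and call $\varphi^\circ \triangleq \varphi - \bar{\varphi}$ the {\em bridges} of $\varphi$. The path $\varphi$ and the pair $(\varphi(\Delta), \varphi^\circ)$ determine each other. Since $s \mapsto \E[B(s) B(t_j)] = s \wedge t_j$ is linear on every sampling interval, we have $\E[B^\circ(s) B(t_j)] = 0$ for all $s$ and $j$. These variables are jointly Gaussian, so
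\begin{equation} \label{indep}
M, \; B(\Delta) \mbox{ and } B^\circ \mbox{ are independent.}
\end{equation}

The first lemma is our only use of stochastic calculus. Its standard proof is included in Appendix~\ref{app}.

\begin{lem} \label{energy}
Let $A$ be progressively measurable with $\E \int_0^T A^2(s)\, ds < \infty$, and let $V(t) = \int_0^t A(s)\, ds + B(t)$ for $0 \leq t \leq T$. Then
$$
D(\mu_{M, V} \| \mu_M \times \mu_B) \leq \frac12\, \E \int_0^T A^2(s)\, ds.
$$
\end{lem}

Taking $A = X$ and using (P2), we recover the familiar bound
\begin{equation} \label{power}
I(M; Y_0^T) \leq \frac12\, \E \int_0^T X^2(s)\, ds.
\end{equation}

The second lemma is the inequality from which both theorems follow.

\begin{lem} \label{sampling}
For the channel (\ref{ct}), with or without feedback, let $U$ be any process of the form
\begin{equation} \label{step}
U(s) = u_i(M, Y(t_0), \dots, Y(t_{i-1})), \quad t_{i-1} \leq s < t_i, \quad i = 1, \dots, n,
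\end{equation}
where the $u_i$ are real-valued measurable functions. Then
$$
I(M; Y(\Delta)) \leq I(M; Y_0^T) \leq I(M; Y(\Delta)) + \frac12\, \E \int_0^T (X(s) - U(s))^2 ds.
$$
\end{lem}

\begin{proof}
The first inequality is (P1). For the second, we may assume that the expectation is finite. By (P3),
$$
I(M; Y_0^T) = I(M; Y(\Delta), Y^\circ) \leq I(M; Y(\Delta)) + I(M, Y(\Delta); Y^\circ),
$$
so it suffices to bound the last term. Put
$$
V(t) \triangleq Y(t) - \int_0^t U(s)\, ds = \int_0^t (X(s) - U(s))\, ds + B(t).
$$
As $Y - V$ is linear on every sampling interval, $Y^\circ = V^\circ$. Moreover, $Y(\Delta)$ is a function of $(M, V(\Delta))$, through the recursion
$$
Y(t_0) = 0, \qquad Y(t_i) = V(t_i) + \delta \sum_{j=1}^{i} u_j(M, Y(t_0), \dots, Y(t_{j-1})).
$$
Therefore
\begin{align*}
I(M, Y(\Delta); Y^\circ) & \leq I(M, V(\Delta); V^\circ) && \mbox{by (P1)} \\
& \leq D(\mu_{M, V(\Delta), V^\circ} \| \mu_M \times \mu_{B(\Delta)} \times \mu_{B^\circ}) && \mbox{by (P2)} \\
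& \leq D(\mu_{M, V} \| \mu_M \times \mu_B) && \mbox{by (\ref{indep}) and (P1)} \\
& \leq \frac12\, \E \int_0^T (X(s) - U(s))^2 ds && \mbox{by Lemma~\ref{energy},}
\end{align*}
where the third line applies (P1) to the map $(m, v) \mapsto (m, v(\Delta), v^\circ)$.
\end{proof}

\section{The Non-Feedback Case}

In this section, the input (\ref{nf}) is stationary with power spectral density $f$. As in~\cite{HS}, the normalization is $\E[X(t) X(t+h)] = \int f(\lambda) e^{i \lambda h} d\lambda$. We abbreviate
$$
F_0 \triangleq \int f(\lambda)\, d\lambda, \qquad F_1 \triangleq \int f(\lambda) |\lambda|\, d\lambda,
$$
$$
I \triangleq I(X_0^T; Y_0^T), \qquad I_n \triangleq I(X_0^T; Y(\Delta)).
$$
Statements (a) and (b) below are those of~\cite[Theorem~3.1]{HS}, with an additional factor $1/2$ in (b).

\begin{thm} \label{nf-thm}
Assume $F_1 < \infty$. Then, for all $T$ and $n$,
\begin{equation} \label{linear}
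I_n \leq I \leq I_n + \frac12\, T \delta F_1.
\end{equation}
In particular:
\begin{enumerate}
\item[(a)] $\displaystyle \sqrt{I} \leq \frac{\sqrt{2 T \delta F_1} + \sqrt{2 T \delta F_1 + 4 I_n}}{2}$.
\item[(b)] If also $F_0 < \infty$, then $I - I_n \leq \frac12\, T \sqrt{\delta F_0 F_1}$. Hence $I/T - I_n/T = O(\sqrt{\delta})$ as $T \to \infty$, whenever $n = n(T)$ is chosen so that $\delta \to 0$.
\end{enumerate}
\end{thm}

\begin{proof}
The input is a function of $M$, and $M \to X_0^T \to Y_0^T$ is a Markov chain. Thus $I = I(M; Y_0^T)$ and $I_n = I(M; Y(\Delta))$. Since $1 - \cos x \leq |x|$, for $h \geq 0$ we have
\begin{equation} \label{increment}
\E[(X(t+h) - X(t))^2] = 2 \int f(\lambda) (1 - \cos \lambda h)\, d\lambda \leq 2 h F_1.
\end{equation}
Apply Lemma~\ref{sampling} with $U(s) = X(t_{i-1}) = g(t_{i-1}, M)$ on $[t_{i-1}, t_i)$. The error term is at most $\frac{n}{2} \int_0^\delta 2 h F_1\, dh = \frac12 T \delta F_1$, which proves (\ref{linear}).

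Taking square roots gives $\sqrt{I} \leq \frac12 \sqrt{2 T \delta F_1 + 4 I_n}$, and (a) follows. For (b), (\ref{power}) gives $I - I_n \leq I \leq \frac12 T F_0$. Now take the geometric mean of this bound and the bound $I - I_n \leq \frac12 T \delta F_1$.
\end{proof}

For band-limited inputs we obtain~\cite[Corollary~3.2]{HS}, together with a quadratic rate.

\begin{co}
Assume that $f$ vanishes outside $(-W, W)$ and that $\E[X^2(s)] \leq P$. Then Theorem~\ref{nf-thm} holds with $P$ and $PW$ in place of $F_0$ and $F_1$. Moreover,
$$
I - I_n \leq \frac16\, T P W^2 \delta^2.
$$
\end{co}

\begin{proof}
We have $F_0 \leq P$ and $F_1 \leq PW$. Since $2(1 - \cos x) \leq x^2$, the left-hand side of (\ref{increment}) is at most $P W^2 h^2$. The error term in Lemma~\ref{sampling} is then at most $\frac{n}{2} \int_0^\delta P W^2 h^2 dh = \frac16 T P W^2 \delta^2$.
\end{proof}

\section{The Feedback Case}

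We now take the input (\ref{fb}) and impose Conditions (d) and (e) of~\cite{HS}. Namely, there is a constant $L > 0$ such that the following hold for all messages $m$, all $s, t \in [0, T]$ and all $\varphi, \psi \in C[0, T]$:
\begin{itemize}
\item[(L)] \textbf{Lipschitz continuity:} $|g(s, m, \varphi_0^s) - g(t, m, \psi_0^t)| \leq L (|s - t| + \|\varphi_0^s - \psi_0^t\|)$.
\item[(G)] \textbf{Linear growth:} $|g(t, m, \varphi_0^t)| \leq L (1 + \|\varphi_0^t\|)$.
\end{itemize}
The output is then well defined. Indeed, by (L), the $k$-th iterate of the map $\varphi \mapsto \int_0^{\cdot} g(s, M, \varphi_0^s)\, ds + B$ on $C[0, T]$ has Lipschitz constant at most $(LT)^k/k!$. So the map has a unique fixed point $Y$, which is adapted because it is the limit of the Picard iterates.

The next theorem contains~\cite[Theorem~4.3]{HS}, which asserts that the loss (\ref{loss}) is $O(\delta^{1/2 - \varepsilon})$ for every $0 < \varepsilon < 1/2$.

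\begin{thm} \label{fb-thm}
Assume (L) and (G). For every $0 < \varepsilon < 1$, there is a constant $C$, depending only on $L$, $T$ and $\varepsilon$, such that for all $n$,
$$
0 \leq I(M; Y_0^T) - I(M; Y(\Delta)) \leq C \delta^{1 - \varepsilon}.
$$
\end{thm}

\begin{proof}
By (G), $1 + \|Y_0^t\| \leq 1 + \|B_0^T\| + L \int_0^t (1 + \|Y_0^s\|)\, ds$. Gronwall's inequality and (G) then give
\begin{equation} \label{gronwall}
\|X_0^T\| \leq L (1 + \|Y_0^T\|) \leq L e^{LT} (1 + \|B_0^T\|).
\end{equation}
All moments of $\|B_0^T\|$ are finite by Doob's maximal inequality. In particular, $I(M; Y_0^T) < \infty$ by (\ref{power}).

Let $U(s) \triangleq g(t_{i-1}, M, \bar{Y}_0^{t_{i-1}})$ for $t_{i-1} \leq s < t_i$. This process has the form (\ref{step}). Denote the largest oscillation of a path over a sampling interval by
$$
w(\varphi) \triangleq \max_{1 \leq j \leq n} \; \max_{r, r' \in [t_{j-1}, t_j]} |\varphi(r) - \varphi(r')|.
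$$
We have $|Y(r) - \bar{Y}(r)| \leq w(Y)$ for $r \leq t_{i-1}$, and $|Y(r) - \bar{Y}(t_{i-1})| \leq w(Y)$ for $t_{i-1} \leq r \leq s$. Hence $\|Y_0^s - \bar{Y}_0^{t_{i-1}}\| \leq w(Y)$, and by (L) and (\ref{ct}),
$$
|X(s) - U(s)| \leq L (\delta + w(Y)) \leq L (\delta + \delta \|X_0^T\| + w(B)).
$$
Lemma~\ref{sampling} now yields
\begin{equation} \label{three}
0 \leq I(M; Y_0^T) - I(M; Y(\Delta)) \leq \frac32\, T L^2 \left( \delta^2 + \delta^2\, \E[\|X_0^T\|^2] + \E[w(B)^2] \right).
\end{equation}
The first two terms are $O(\delta^2)$ by (\ref{gronwall}). For the third, use Jensen's inequality, bound the maximum over the $n$ intervals by their sum, and apply Brownian scaling:
$$
\E[w(B)^2] \leq \left( \E[w(B)^{2/\varepsilon}] \right)^{\varepsilon} \leq \left( n\, \E[(2 \|B_0^{\delta}\|)^{2/\varepsilon}] \right)^{\varepsilon} = 4\, T^{\varepsilon} \delta^{1 - \varepsilon} \left( \E[\|B_0^1\|^{2/\varepsilon}] \right)^{\varepsilon}.
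$$
Since $\delta^2 \leq T^{1 + \varepsilon} \delta^{1 - \varepsilon}$, the theorem follows from (\ref{three}).
\end{proof}

\section{Concluding Remarks}

Remark~3.3 of~\cite{HS} reports that the I-MMSE argument for the non-feedback case could not be carried over to feedback channels. Lemma~\ref{sampling} treats the two cases together because it never varies the signal-to-noise ratio. Feedback enters its proof only through the recursion that recovers $Y(\Delta)$ from $(M, V(\Delta))$. That recursion is the reason why $U$ may use the past samples but not the whole past output.

The lemma needs neither stationarity nor even spacing. For an arbitrary grid, one replaces $\delta$ by $t_j - t_{j-1}$ in the $j$-th term of the recursion. For any non-feedback input with $\E[(X(t+h) - X(t))^2] \leq K h^{\alpha}$, where $\alpha > 0$, the proof of (\ref{linear}) bounds the loss by $K T \delta^{\alpha} / (2 + 2\alpha)$.

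\section*{Appendix} \appendix

\section{Proof of Lemma~\ref{energy}} \label{app}

Suppose first that $\int_0^T A^2(s)\, ds$ is bounded by a constant. By Girsanov's theorem with Novikov's condition~\cite[Section~3.5]{KS}, the formula
$$
\frac{d\QX}{d\PX} = \exp \left( - \int_0^T A(s)\, dB(s) - \frac12 \int_0^T A^2(s)\, ds \right)
$$
defines a probability measure that agrees with $\PX$ on $\mathcal{F}_0$, and under which $V$ is an $\{\mathcal{F}_t\}$-Brownian motion on $[0, T]$. Under $\QX$, the process $V$ is therefore independent of $\mathcal{F}_0$, and $(M, V)$ has law $\mu_M \times \mu_B$. The It\^{o} integral has mean zero under $\PX$, so (P1) gives
$$
D(\mu_{M, V} \| \mu_M \times \mu_B) \leq D(\PX \| \QX) = \E \left[ - \log \frac{d\QX}{d\PX} \right] = \frac12\, \E \int_0^T A^2(s)\, ds.
$$

In general, apply this to $A_k(s) \triangleq A(s) \mathbf{1}\{\int_0^s A^2(r)\, dr \leq k\}$, which satisfies $\int_0^T A_k^2(s)\, ds \leq k$ and $|A_k| \leq |A|$. The corresponding process $V_k$ equals $V$ on the event $\{\int_0^T A^2(s)\, ds \leq k\}$, whose probability tends to $1$. Thus $\mu_{M, V_k} \to \mu_{M, V}$ in total variation, and (P4) completes the proof. \qed

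\end{document}
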